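\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim}{Claim}
\newcommand{\header}[1]{\medskip\noindent\textbf{\textit{#1}:}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf Transducing Bounded Treewidth from Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no first-order transduction produces all graphs of treewidth $3$ from planar graphs. This answers a question of Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk and Toru\'nczyk, who proved the corresponding statement for treewidth $4$. More generally, for every $t\geq1$ we determine which minor-closed classes transduce the graphs of treewidth at most $t$: they are the ones that contain an explicit class $\UU_t$. It follows that treewidth $3$ is not transducible from any fixed surface, and that the hierarchies given by the Hadwiger number and by the Colin de Verdi\`ere number are strict at every step.

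The main tool comes from the $k$-matching-planar graphs of Hendrey, Karol and Wood. We impose their condition on routings of one graph in another, and show that sparse transductions give rise to such routings. We then prove that any graph in which a suitably large member of $\UU_t$ can be routed contains a prescribed member of $\UU_t$ as a minor. As a byproduct, for every $k$ there is a graph of treewidth $3$ that is not $k$-matching-planar.
\end{abstract}

\section{Introduction}

First-order transductions compare graph classes by asking whether the graphs in one class can be encoded in coloured graphs from the other by a fixed formula (see the survey \cite{Pil25}). An encoding can be verified once it is found, but few methods are known for showing that none exists. This paper obtains such a method from the study of beyond planar graphs, and uses it to decide exactly when a minor-closed class encodes the graphs of a given treewidth.

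\subsection{Treewidth and Planar Graphs}

A class $\DD$ is \emph{transducible} from a class $\CC$ if there is a formula $\varphi(x,y)$ such that each graph in $\DD$ arises from a graph in $\CC$ by colouring its vertices, using $\varphi$ as the new adjacency relation, and taking an induced subgraph (see Section~\ref{sec:trans}).

Planar graphs encode a good deal. Braunfeld, Ne\v{s}et\v{r}il, Ossona de Mendez and Siebertz~\cite{BNOS25} showed that every class of bounded pathwidth is transducible from planar graphs. Gajarsk\'y, Pilipczuk and Pokr\'yvka~\cite{GPP25} asked whether the same holds for bounded treewidth. They proved that $3$-dimensional grids are not transducible from planar graphs, as did Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ25}. Both proofs rest on product structure, and so do not apply to graphs of bounded treewidth. Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk and Toru\'nczyk~\cite{GGJPT25} answered the question using the growth rate of weak colouring numbers.

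\begin{thm}[\cite{GGJPT25}]
The class of graphs of treewidth at most $4$ is not transducible from the class of planar graphs.
\end{thm}

Graphs of treewidth at most $2$ are planar, so one case remains, and it is explicitly left open in \cite{GGJPT25}. The obstacle is that the weak $d$-colouring number is $\Theta(d^3)$ for treewidth $3$ \cite{GKRSS18}, which matches the $\mathcal{O}(d^3)$ upper bound for planar graphs \cite{HOQRS17}. We settle this case.

\begin{thm}\label{thm:planar}
The class of graphs of treewidth at most $3$ is not transducible from the class of planar graphs.
\end{thm}

\subsection{Minor-Closed Classes}

Theorem~\ref{thm:planar} is a special case of a characterisation, which needs the following definitions. A \emph{$t$-labelled tree} is a rooted tree $S$ in which each edge has a label in $\{1,\dots,t\}$. A node $w$ \emph{$j$-dominates} a node $u$ if $w$ is a strict ancestor of $u$, the first edge of the path from $w$ to $u$ has label $j$, and all other edges of this path have labels greater than $j$. We say that $w$ \emph{dominates} $u$ if this holds for some $j$. Let $G_S$ be the graph on $V(S)$ in which two nodes are adjacent if one dominates the other. Let $\UU_t$ be the class of graphs isomorphic to a subgraph of $G_S$ for some finite $t$-labelled tree $S$. For example, $\UU_1$ is the class of forests. Every graph in $\UU_t$ has treewidth at most $t$.

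\begin{thm}\label{thm:main}
For every integer $t\geq1$ and every minor-closed class $\CC$, the class of graphs of treewidth at most $t$ is transducible from $\CC$ if and only if $\UU_t\subseteq\CC$.
\end{thm}

The class $\UU_t$ is not new. It is a description by labels of the graphs that Grohe et al.~\cite{GKRSS18} used for their lower bound on weak colouring numbers, and of the graphs of rooted $2$-treedepth at most $t+1$ studied by Hodor, La, Micek and Rambaud~\cite{HLMR25,HLMR26}. (Our proofs do not use these identifications.) The latter authors proved that excluding a graph in $\UU_t$ as a minor gives weak $d$-colouring number $\mathcal{O}(d^t\log d)$. Together with \cite{GGJPT25}, this shows that such a class does not transduce treewidth $t+1$. Theorem~\ref{thm:main} replaces $t+1$ by $t$, and shows that the resulting condition is exact.

\subsection{Applications}\label{sec:apps}

The class $\UU_t$ contains $K_{t,n}$ for every $n$ (Observation~\ref{obs:Ktn}). Hence Theorem~\ref{thm:main} implies:

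\begin{thm}\label{thm:Ktn}
For all integers $t,n\geq1$, the class of graphs of treewidth at most $t$ is not transducible from the class of $K_{t,n}$-minor-free graphs.
\end{thm}

\header{Surfaces}
By Euler's formula, graphs of Euler genus at most $g$ are $K_{3,2g+3}$-minor-free. So Theorem~\ref{thm:Ktn} gives the following extension of Theorem~\ref{thm:planar}.

\begin{thm}\label{thm:surface}
For every surface $\Sigma$, the graphs of treewidth at most $t$ are transducible from the graphs embeddable in $\Sigma$ if and only if $t\leq2$.
\end{thm}

\header{Hadwiger Number}
The \emph{Hadwiger number} of a graph is the order of its largest complete minor. It was shown in \cite{GGJPT25} that Hadwiger number $t+2$ is not transducible from Hadwiger number $t$. Graphs of treewidth at most $t$ have Hadwiger number at most $t+1$. Graphs of Hadwiger number at most $t$ are $K_{t,t}$-minor-free, since $K_{t+1}$ is a minor of $K_{t,t}$. So Theorem~\ref{thm:Ktn} closes the gap.

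\begin{thm}
For every $t\geq1$, the graphs of Hadwiger number at most $t+1$ are not transducible from the graphs of Hadwiger number at most $t$.
\end{thm}

\header{Colin de Verdi\`ere Number}
The Colin de Verdi\`ere number $\mu$ is minor-monotone, and $\mu(K_{t,n})=t+1$ for $n\geq\max\{t,3\}$ (see \cite{HLS99}). Goldberg and Berman~\cite{GB11} proved that $\mu(G)\leq t+1$ whenever $G$ has treewidth at most $t$. Theorem~\ref{thm:Ktn} therefore yields:

\begin{thm}
For every $t\geq1$, the graphs with $\mu\leq t+1$ are not transducible from the graphs with $\mu\leq t$.
\end{thm}

\header{Weak Colouring Numbers}
Our method separates classes that weak colouring numbers cannot. Let $\AAA_t$ be the class of graphs in which each component has a vertex whose deletion leaves a graph of treewidth at most $t-1$. The next result strengthens Theorem~\ref{thm:Ktn}.

\begin{thm}\label{thm:apex}
For all integers $t\geq2$ and $n\geq1$, the class $\AAA_t$ is not transducible from the class of $K_{t,n}$-minor-free graphs.
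\end{thm}

In particular, $\AAA_3$ is not transducible from planar graphs. Yet its weak $d$-colouring number is $\mathcal{O}(d^2)$ by \cite{GKRSS18}, which is below the $\Omega(d^2\log d)$ lower bound for planar graphs due to Joret and Micek~\cite{JM22}.

\header{Beyond Planar Graphs}
Following Hendrey, Karol and Wood~\cite{HKW25}, a drawing is \emph{$k$-matching-planar} if no edge is crossed by a matching of $k+1$ edges. (Equivalent or nearly equivalent conditions appear in \cite{AFPS14,MSSU24}.) Every $k$-planar graph has such a drawing, and so does $K_{2k+2,n}$ for every $n$ \cite{HKW25}. Thus the usual example $K_{3,n}$ does not separate treewidth $3$ from this class. We show that other examples do, on every surface and without assuming that drawings are simple.

\begin{thm}\label{thm:drawing}
For every surface $\Sigma$ and every integer $k\geq0$, there is a graph of treewidth at most $3$ such that in each of its drawings in $\Sigma$, some edge is crossed by a matching of $k+1$ edges.
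\end{thm}

\subsection{Proof Highlights}

\header{Matching Routings}
The idea that we take from \cite{HKW25} is to place no limit on how many edges cross an edge $e$, and to bound only the matching number of those edges. A bounded set of vertices then accounts for all crossings on $e$. This condition makes sense outside the plane. We route the edges of $G$ along paths in an arbitrary graph $F$, and require that the edges whose paths meet any one path have matching number at most $k$. We call this a \emph{$k$-matching routing}. Using a theorem from \cite{GGJPT25}, we show that sparse transductions produce matching routings. Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ26} earlier used the same theorem to describe transductions of embedded graphs by a variant of fan-crossing drawings, and proposed drawings as a route to non-transducibility. Our main technical result is the following.

\begin{thm}\label{thm:introrouting}
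For every graph $H\in\UU_t$ and every integer $k\geq1$, there is a graph $G\in\UU_t$ such that if $G$ has a $k$-matching routing in a graph $F$, then $H$ is a minor of $F$.
\end{thm}

A precedent is a lemma in \cite[Section~6.3]{HKW25}, which extracts a complete bipartite minor from disjoint subgraphs of small radius that are all met by many disjoint connected subgraphs. There the disjointness is a hypothesis. For us, the difficulty is to produce it.

\header{Cores}
The edges at one vertex may meet the edges at another vertex arbitrarily often, as happens in $1$-matching-planar drawings of $K_{3,n}$. We show that each vertex has a \emph{core}, which is a bounded set of vertices whose interference cannot be avoided. Any other finite set can be avoided by edges whose endpoints are dense in a suitable subtree. The argument follows the proof of the sunflower lemma of Erd\H{o}s and Rado~\cite{ER60}, with nowhere dense sets in the role of small sets.

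\header{Proof Sketch}
Suppose that treewidth $t$ is transducible from a minor-closed class $\CC$. Then every graph in $\UU_t$ has a $k$-matching routing in a member of $\CC$, for a fixed $k$. We build a copy of a given $H\in\UU_t$ one vertex at a time, always staying outside the cores found so far. The paths that route this copy form an $H$-minor, so $H\in\CC$. For the converse, we label the edges of a tree decomposition so that the subtree of each vertex has radius at most $t$ in $G_S$.

\subsection{Outline}

Section~\ref{sec:prelim} contains definitions and the results that we quote. Section~\ref{sec:routings} introduces matching routings and derives them from drawings and from transductions. Section~\ref{sec:cores} proves the Core Lemma and Theorem~\ref{thm:introrouting}. Section~\ref{sec:shallow} constructs shallow models of graphs of bounded treewidth. Section~\ref{sec:together} completes the proofs, and Section~\ref{sec:open} lists some open problems.

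\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Basics}

Graphs are simple, and they are finite except for the tree $\TT$ and the graph $U$ in Section~\ref{sec:cores}. The \emph{matching number} of a set of edges is the largest size of a matching contained in it. In a rooted tree, each node is an ancestor and a descendant of itself, and the word \emph{strict} excludes this case.

In a \emph{drawing} of a graph in a surface, vertices are distinct points and edges are simple curves that contain no vertex in their interior. Any two edges have finitely many common points, and no three edges share an interior point. Two edges \emph{cross} if they share an interior point.

\subsection{Shallow Minors and Graph Products}

A \emph{$(c,r)$-model} of a graph $G$ in a graph $F$ is a family $(B_v:v\in V(G))$ of non-empty subsets of $V(F)$, called \emph{branch sets}, such that:
\begin{itemize}
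\item each $F[B_v]$ is connected and has radius at most $r$,
\item each vertex of $F$ lies in at most $c$ branch sets, and
\item for each $uv\in E(G)$, the sets $B_u$ and $B_v$ intersect or are joined by an edge of $F$.
\end{itemize}
Such a model exists if and only if $G$ is an $r$-shallow minor of the strong product $F\boxtimes K_c$. In one direction, project the branch sets to $F$. In the other, give the branch sets containing a vertex distinct copies of that vertex. Hickingbotham and Wood~\cite{HW24} used shallow minors of such products to study beyond planar graphs.

Now replace the first condition by the requirement that $F[B_v]$ is connected and that $B_v$ lies within distance $r$, measured in $F$, of some vertex of $F$. We call the result a \emph{weak $(c,r)$-model}. For $r\geq1$, these correspond in the same way to the weak $r$-shallow minors of $F\boxtimes K_c$ introduced in \cite{HKW25}.

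\subsection{Transductions}\label{sec:trans}

A \emph{transduction} consists of finitely many unary predicates and a symmetric first-order formula $\varphi(x,y)$, which may use adjacency and these predicates. It \emph{produces} $G$ from $F$ if, for some interpretation of the predicates on $V(F)$, the graph $G$ is isomorphic to an induced subgraph of the graph on $V(F)$ whose edges are the pairs of distinct vertices satisfying $\varphi$. A class $\DD$ is \emph{transducible} from $\CC$ if a single transduction produces each graph in $\DD$ from some graph in $\CC$.

A class is \emph{weakly sparse} if it excludes some $K_{s,s}$ as a subgraph. Every class that excludes a fixed minor is weakly sparse and has bounded expansion \cite{NO12}, and this is all that we need to know about bounded expansion. Let $F^\circ$ be obtained from $F$ by adding a vertex adjacent to all others. The next theorem is the only fact from logic that we use.

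\begin{thm}[{\cite[Sections~2 and~3]{GGJPT25}}]\label{thm:GGJPT}
Let $\CC$ be a class of bounded expansion.
\begin{enumerate}[(a)]
\item If a weakly sparse class $\DD$ is transducible from $\CC$, then there is an integer $k$ such that each graph in $\DD$ has a $(k,k)$-model in $F^\circ$ for some $F\in\CC$.
\item If $\CC$ is closed under adding vertices of degree $1$, then for each $k$ the class of graphs that have a $(k,k)$-model in a member of $\CC$ is transducible from $\CC$.
\end{enumerate}
\end{thm}

Part (b) is stated in \cite{GGJPT25} for transductions with copying. It is noted there that copying adds no power for classes closed under adding vertices of degree $1$.

\subsection{Labelled Trees}

Let $S$ be a $t$-labelled tree. A \emph{$j$-child} of a node is a child joined to it by an edge with label $j$. Two facts are immediate from the definition of domination.
\begin{enumerate}[(D1)]
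\item If $u$ is a $j$-child of $p$, then $p$ $j$-dominates $u$. A node $w\neq p$ $i$-dominates $u$ if and only if $w$ $i$-dominates $p$ and $i<j$.
\item If $w$ $i$-dominates $u$, and $w'$ $i'$-dominates $u$, and $w$ is a strict ancestor of $w'$, then $i<i'$.
\end{enumerate}
By (D1), $S$ is a subgraph of $G_S$. By (D2), at most $t$ nodes dominate any given node. Say that $S$ is \emph{conical} if the edges with label $1$ are exactly the edges at the root.

\begin{obs}\label{obs:tw}
For every finite $t$-labelled tree $S$, the graph $G_S$ has treewidth at most $t$. If $t\geq2$ and $S$ is conical, then $G_S\in\AAA_t$.
\end{obs}

\begin{proof}
Give each node $u$ the bag consisting of $u$ and the nodes that dominate it. By (D1), this is a tree decomposition, and its bags have size at most $t+1$. If $S$ is conical, then deleting the root leaves trees that use only $t-1$ labels, with no edges of $G_S$ between them.
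\end{proof}

\begin{obs}\label{obs:Ktn}
For all $t,n\geq1$ there is a finite conical $t$-labelled tree $S$ such that $G_S$ contains $K_{t,n}$.
\end{obs}

\begin{proof}
Take a path $u_1,\dots,u_t$ rooted at $u_1$, where $u_iu_{i+1}$ has label $i$, and add $n$ nodes as $t$-children of $u_t$. Each $u_i$ dominates each of the added nodes.
\end{proof}

\section{Matching Routings}\label{sec:routings}

A \emph{routing} of a graph $G$ in a graph $F$ consists of a map $\rho:V(G)\to V(F)$ and, for each edge $e=uv$ of $G$, a path $P_e$ in $F$ between $\rho(u)$ and $\rho(v)$. The map $\rho$ need not be injective, and $P_e$ may be a single vertex. Two edges $e$ and $f$ \emph{meet} if $P_e$ and $P_f$ share a vertex. The routing is a \emph{$k$-matching routing} if, for each edge $e$, the set of edges that meet $e$ has matching number at most $k$.

As in \cite{HKW25}, it is convenient to pass from matchings to vertex covers.

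\begin{obs}\label{obs:cover}
In a $k$-matching routing of $G$, each edge $e$ has a set $C(e)$ of at most $2k$ vertices of $G$ that contains both endpoints of $e$ and at least one endpoint of every edge that meets $e$.
\end{obs}

\begin{proof}
Extend $\{e\}$ to a maximal matching among the edges that meet $e$, and take its vertex set.
\end{proof}

The next two lemmas give the two sources of matching routings that we need.

\begin{lem}\label{lem:drawing}
Suppose that $G$ has a drawing in a surface $\Sigma$ in which no edge is crossed by a matching of $k+1$ edges. Then $G$ has a $(k+2)$-matching routing in a graph that embeds in $\Sigma$.
\end{lem}

\begin{proof}
Obtain $F$ by placing a new vertex at each crossing point and discarding parallel edges. Each edge of $G$ traces a path in $F$. Two edges meet only if they cross or share an endpoint. A matching contains at most $k$ edges that cross $e$, and at most two edges incident to an endpoint of $e$.
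\end{proof}

\begin{lem}\label{lem:model}
If $G$ has a $(c,r)$-model in $F$, then $G$ has a $c(2r+2)$-matching routing in $F$.
\end{lem}

\begin{proof}
Let $\rho(v)$ be a centre of $F[B_v]$. For each edge $e=uv$, let $P_e$ be a shortest path between $\rho(u)$ and $\rho(v)$ in $F[B_u\cup B_v]$. It has at most $2r+2$ vertices, so it intersects at most $c(2r+2)$ branch sets. If an edge $xy$ meets $e$, then $P_e$ intersects $B_x$ or $B_y$. Thus the edges that meet $e$ have a vertex cover of size at most $c(2r+2)$, which bounds their matching number.
\end{proof}

\begin{lem}\label{lem:transrouting}
Let $\DD$ be a weakly sparse class that is closed under disjoint unions and is transducible from a minor-closed class $\CC$. Then there is an integer $k$ such that each graph in $\DD$ has a $k$-matching routing in a member of $\CC$.
\end{lem}

\begin{proof}
Every graph has a $2$-matching routing in itself, so we may assume that $\CC$ is not the class of all graphs. Then $\CC$ has bounded expansion. Let $c$ be the integer given by Theorem~\ref{thm:GGJPT}(a), and let $G\in\DD$. The disjoint union of $c+1$ copies of $G$ has a $(c,c)$-model in $F^\circ$ for some $F\in\CC$. At most $c$ branch sets contain the added vertex of $F^\circ$, so the branch sets of some copy all avoid it. They form a $(c,c)$-model of $G$ in $F$, and Lemma~\ref{lem:model} applies.
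\end{proof}

\section{Cores and Free Copies}\label{sec:cores}

This section proves Theorem~\ref{thm:introrouting}. We first work in an infinite graph using only the sets $C(e)$, and then return to finite graphs by compactness.

Fix $t\geq1$. Let $\TT$ be the $t$-labelled tree, with root $o$, in which every node has a countably infinite set of $j$-children for each $j\in\{1,\dots,t\}$. Let $U:=G_\TT$. For a node $a$, let $N_j(a)$ be the set of nodes that $a$ $j$-dominates. For a node $y$, let $D_j(y)$ be the set of descendants $x$ of $y$ such that all labels on the path from $y$ to $x$ are greater than $j$. So $y\in D_j(y)$ and $D_t(y)=\{y\}$. The following inclusions hold by definition:
\begin{itemize}
\item if $y\in N_j(a)$ then $D_j(y)\subseteq N_j(a)$,
\item if $y'\in D_j(y)$ then $D_j(y')\subseteq D_j(y)$, and
\item if $i<j$ then $N_j(a)\subseteq D_i(a)$.
\end{itemize}

Until the end of Section~\ref{sec:free}, fix an integer $m$ and a function $C$ that assigns to each edge $e$ of $U$ a set $C(e)$ of at most $m$ nodes, including both endpoints of $e$.

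\subsection{The Core Lemma}

\begin{lem}[Core Lemma]\label{lem:core}
For each node $a$ and each $j\in\{1,\dots,t\}$, there is a finite set $K=K(a,j)$ of nodes and a set $R=R(a,j)\subseteq N_j(a)$ with the following properties. For a set $W$ of nodes, call $x\in N_j(a)$ \emph{$W$-clean} for $(a,j)$ if $C(ax)\cap W\subseteq K$.
\begin{enumerate}[(a)]
\item If $y\in R$ then $D_j(y)\subseteq R$.
\item For every finite $W$, there is a node $y\in R$ with no descendant in $W$ such that $D_j(y)$ contains a $W$-clean node.
\item If $j<t$, then for every finite $W$ and every $y\in R$, the set $D_j(y)$ contains a $W$-clean node.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N:=N_j(a)$. We define which sets $Z\subseteq N$ are \emph{small}. If $j=t$, then $Z$ is small if it is finite. If $j<t$, then $Z$ is small if for every $y\in N$ there exists $y'\in D_j(y)$ with $D_j(y')\cap Z=\emptyset$. In both cases, the empty set is small and $N$ is not. Also, the union of two small sets is small. For $j<t$, this follows by first choosing $y'\in D_j(y)$ for one set, and then choosing $y''\in D_j(y')$ for the other.

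For a set $L$ of nodes, let $N[L]:=\{x\in N:L\subseteq C(ax)\}$. Then $N[\emptyset]=N$, and $N[L]=\emptyset$ whenever $|L|>m$. So there is an inclusion-maximal set $K$ such that $N[K]$ is not small, and $|K|\leq m$. For each finite $W$, the set
\[
Z_W:=\bigcup_{w\in W\setminus K}N[K\cup\{w\}]
\]
is small, by the maximality of $K$. Every node in $N[K]\setminus Z_W$ is $W$-clean.

First suppose that $j=t$. Let $R:=N[K]$, which is an infinite set of children of $a$. Property (a) is trivial. Given a finite $W$, only finitely many nodes of $R$ lie in $Z_W$ or have a descendant in $W$. Any other node of $R$ satisfies (b).

Now suppose that $j<t$. Since $N[K]$ is not small, there exists $y_0\in N$ such that $D_j(y')$ intersects $N[K]$ for every $y'\in D_j(y_0)$. Let $R:=D_j(y_0)$, so (a) holds. Let $W$ be finite and $y\in R$. Since $Z_W$ is small, there exists $y'\in D_j(y)$ with $D_j(y')\cap Z_W=\emptyset$. The set $D_j(y')$ contains a node of $N[K]$, and this node is $W$-clean. This proves (c). All $t$-children of $y_0$ are in $R$, and one of them has no descendant in $W$. Applying (c) to this child proves (b).
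\end{proof}

We call $K(a,1),\dots,K(a,t)$ the \emph{cores} of $a$.

\subsection{Free Copies}\label{sec:free}

Two edges $e$ and $f$ of $U$ are \emph{free} if $C(e)$ contains no endpoint of $f$, or $C(f)$ contains no endpoint of $e$.

Let $S$ be a finite $t$-labelled tree. A \emph{copy} of $S$ consists of:
\begin{itemize}
\item for each $u\in V(S)$, a finite subtree $T_u$ of $\TT$ with at least one edge, and a node $a_u\in V(T_u)$;
\item for each pair $w,u\in V(S)$ such that $w$ dominates $u$, an edge $e_{wu}=a_wx_{wu}$ of $U$ with $x_{wu}\in V(T_u)$.
\end{itemize}
The copy is \emph{free} if:
\begin{enumerate}[(F1)]
\item each edge of $T_u$ and each edge of $T_v$ are free whenever $u\neq v$,
\item $e_{wu}$ and each edge of $T_v$ are free whenever $v\notin\{w,u\}$, and
\item $e_{wu}$ and $e_{w'u'}$ are free whenever $w\neq w'$.
\end{enumerate}

\begin{lem}[Free Copy Lemma]\label{lem:free}
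Every finite $t$-labelled tree $S$ has a free copy. If $t\geq2$ and $S$ is conical, then there is a free copy with all its nodes in $\{o\}\cup N_1(o)$.
\end{lem}

\begin{proof}
Order $V(S)$ so that each node comes before its children. The words \emph{earlier} and \emph{later} refer to this order. We process the nodes of $S$ in turn, while maintaining a finite set $W\subseteq V(\TT)$. This set is initially empty and only grows. Let $W_u$ be its value just before $u$ is processed. We keep the following invariant for processed nodes:
\begin{equation}\tag{$*$}
\text{if $w$ $i$-dominates $u$ in $S$ and $i<t$, then $a_u\in R(a_w,i)$.}
\end{equation}

If $u$ is the root of $S$, let $a_u:=o$, and let $T_u$ be an edge from $o$ to one of its $1$-children.

Otherwise, $u$ is a $j$-child of some node $p$. Let $w_1,\dots,w_s$ be the nodes that dominate $u$, listed from latest to earliest, where $w_\ell$ $i_\ell$-dominates $u$. By (D1) and (D2), we have $w_1=p$ and $j=i_1>i_2>\dots>i_s$. Proceed as follows.
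\begin{enumerate}[1.]
\item By Lemma~\ref{lem:core}(b), choose $y\in R(a_p,j)$ with no descendant in $W_u$, and a node $x_{pu}\in D_j(y)$ that is $W_u$-clean for $(a_p,j)$. Add $C(e_{pu})$ to $W$.
\item For $\ell=2,\dots,s$ in turn, do the following, where $w:=w_\ell$ and $i:=i_\ell$. By (D1), $w$ $i$-dominates $p$, and $i<j\leq t$. So $a_p\in R(a_w,i)$ by ($*$). Since $y\in N_j(a_p)\subseteq D_i(a_p)$, Lemma~\ref{lem:core}(a) gives $y\in R(a_w,i)$. By Lemma~\ref{lem:core}(c), choose $x_{wu}\in D_i(y)$ that is $W$-clean for $(a_w,i)$, for the current set $W$. Add $C(e_{wu})$ to $W$.
\item Let $a_u$ be a $t$-child of $y$ that is not in the current set $W$. Let $T_u$ be the smallest subtree of $\TT$ containing $y$, $a_u$ and $x_{w_1u},\dots,x_{w_su}$.
\end{enumerate}
Each $e_{w_\ell u}$ is an edge of $U$, because $x_{w_\ell u}\in D_{i_\ell}(y)\subseteq R(a_{w_\ell},i_\ell)\subseteq N_{i_\ell}(a_{w_\ell})$. If $i_\ell<t$, then $a_u\in D_{i_\ell}(y)\subseteq R(a_{w_\ell},i_\ell)$. So ($*$) is maintained.

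Whether or not $u$ is the root, finish processing $u$ by adding to $W$ all cores of $a_u$ and the sets $C(f)$ for $f\in E(T_u)$. Note that this adds $V(T_u)$ to $W$. The construction ensures that:
\begin{enumerate}[(A)]
\item $V(T_u)\cap W_u=\emptyset$ for every $u$, and
\item if $v$ is later than $u$, then $W_v$ contains $V(T_u)$, the cores of $a_u$, each set $C(f)$ with $f\in E(T_u)$, and each set $C(e_{wu})$.
\end{enumerate}

\begin{claim}
Suppose that $w$ dominates $u$. Then $C(e_{wu})$ contains none of the following:
\begin{enumerate}[(i)]
\item a node of $T_v$, where $v$ is later than $w$ and $v\neq u$;
\item the node $a_u$;
\item a node $x_{w'u}$, where $w'$ dominates $u$ and is later than $w$.
\end{enumerate}
\end{claim}

\begin{proof}
Case (ii) holds by Step~3. If $v$ is later than $u$, then (i) follows from (A) and (B). Let $z$ be a node as in one of the remaining cases. Then $z$ was in $W$ when $x_{wu}$ was chosen. In case (i), this holds by (B), since $v$ is earlier than $u$. In case (iii), it holds since $z\in C(e_{w'u})$ and $x_{w'u}$ was chosen before $x_{wu}$. In both cases, $z$ lies in the tree of a node later than $w$. So $z$ is in no core of $a_w$, by (A) and (B). Since $x_{wu}$ was chosen to be $W$-clean, $z\notin C(e_{wu})$.
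\end{proof}

We now check that the copy is free. Property (F1) is immediate from (A) and (B).

For (F2), let $f\in E(T_v)$. If $v$ is later than $w$, then $C(e_{wu})$ contains no endpoint of $f$, by (i). If $v$ is earlier than $w$, then $C(f)\subseteq W_w\subseteq W_u$. So $C(f)$ contains neither $a_w$ nor $x_{wu}$, by (A).

For (F3), we may assume that $w'$ is later than $w$, and hence so is $u'$. We have $a_{w'}\notin C(e_{wu})$, by (i) if $w'\neq u$ and by (ii) if $w'=u$. We have $x_{w'u'}\notin C(e_{wu})$, by (i) if $u'\neq u$ and by (iii) if $u'=u$. Thus $e_{wu}$ and $e_{w'u'}$ are free.

Finally, suppose that $t\geq2$ and $S$ is conical. The root of $S$ then $1$-dominates every other node $u$. So the node $y$ chosen for $u$ lies in $R(o,1)\subseteq N_1(o)$, and $V(T_u)\subseteq D_1(y)\subseteq N_1(o)$. The tree of the root also lies in $\{o\}\cup N_1(o)$.
\end{proof}

\subsection{From Free Copies to Minors}

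The following result implies Theorem~\ref{thm:introrouting}.

\begin{thm}\label{thm:routing}
For every finite $t$-labelled tree $S$ and every integer $k\geq1$, there is a finite $t$-labelled tree $S'$ such that if $G_{S'}$ has a $k$-matching routing in a graph $F$, then $G_S$ is a minor of $F$. If $t\geq2$ and $S$ is conical, then $S'$ can be chosen to be conical.
\end{thm}

\begin{proof}
If $t\geq2$ and $S$ is conical, let $\TT'$ be the subtree of $\TT$ induced by $\{o\}\cup N_1(o)$, which is conical. Otherwise, let $\TT':=\TT$. Write $\TT'$ as the union of finite subtrees $S_1\subseteq S_2\subseteq\cdots$ that contain $o$. Each $G_{S_n}$ is an induced subgraph of $U$. Suppose that no $S_n$ can serve as $S'$. Then each $G_{S_n}$ has a $k$-matching routing in a graph $F_n$ with no $G_S$-minor. Let $C_n(e)$, for $e\in E(G_{S_n})$, be the sets given by Observation~\ref{obs:cover}.

There are countably many pairs $(z,e)$, where $z$ is a node of $\TT'$ and $e$ is an edge of $G_{\TT'}$. By a diagonal argument, we may pass to a subsequence along which the truth of the statement $z\in C_n(e)$ is eventually constant for each pair. Let $C(e)$ be the set of nodes $z$ for which it is eventually true. Then $|C(e)|\leq2k$, and $C(e)$ contains both endpoints of $e$. For any other edge $e$ of $U$, let $C(e)$ be its set of endpoints.

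By Lemma~\ref{lem:free}, $S$ has a free copy with all its nodes in $\TT'$. The copy is finite. So we can fix $n$ such that the copy lies in $G_{S_n}$, and $z\in C_n(e)$ if and only if $z\in C(e)$, for all nodes $z$ and edges $e$ of the copy. Let $\rho$ and $(P_e)$ be the routing in $F_n$. If two edges $e$ and $f$ meet, then $C_n(e)$ contains an endpoint of $f$, and $C_n(f)$ contains an endpoint of $e$. Hence any two free edges of the copy are routed along disjoint paths.

For $u\in V(S)$, let $Q_u:=\bigcup_{f\in E(T_u)}V(P_f)$. This set induces a connected subgraph of $F_n$ and contains $\rho(V(T_u))$. By (F1), the sets $Q_u$ are pairwise disjoint. If $w$ dominates $u$, then the path of $e_{wu}$ runs from $\rho(a_w)\in Q_w$ to $\rho(x_{wu})\in Q_u$. Let $I_{wu}$ be the set of vertices that precede the first vertex of $Q_u$ on this path. Define
\[
B_w:=Q_w\cup\bigcup\{I_{wu}:w\text{ dominates }u\}.
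\]
Each $I_{wu}$ is the vertex set of a path starting in $Q_w$, so $F_n[B_w]$ is connected. The set $I_{wu}$ is disjoint from $Q_u$ by definition, from $Q_v$ for $v\notin\{w,u\}$ by (F2), and from $I_{w'u'}$ for $w'\neq w$ by (F3). Thus the sets $B_w$ are pairwise disjoint. The last vertex of $I_{wu}$ has a neighbour in $Q_u$, so $B_w$ and $B_u$ are joined by an edge whenever $w$ dominates $u$. Hence $G_S$ is a minor of $F_n$, which is a contradiction.
\end{proof}

\section{Shallow Models of Graphs of Bounded Treewidth}\label{sec:shallow}

A tree decomposition represents each vertex by a subtree, and each node lies in few of these subtrees. The subtrees may have large radius. This section shows that, for a suitable labelling, the edges of $G_S$ bring their radius down to $t$.

\begin{lem}\label{lem:shallow}
For every integer $t\geq1$ and every graph $G$ of treewidth at most $t$, there is a finite $t$-labelled tree $S$ such that $G$ has a $(t+1,t)$-model in $G_S$. Moreover, each branch set induces a subtree of $S$.
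\end{lem}

\begin{proof}
After adding edges, we may assume that $G$ is a $t$-tree or a complete graph on at most $t$ vertices. So $V(G)$ has an ordering in which, for each vertex other than the first, its earlier neighbours form a non-empty clique of size at most $t$. Let $A(x)$ be the list of earlier neighbours of $x$, in increasing order. Let $S$ be the tree on $V(G)$, rooted at the first vertex, in which the parent of $x$ is the last entry of $A(x)$.

If $p$ is the parent of $x$, then deleting $p$ from $A(x)$ gives a sublist of $A(p)$. Give the edge $px$ the label $\lambda(x):=q+1$, where $q$ is the length of the longest common prefix of $A(p)$ and $A(x)$. Since $p$ is in $A(x)$ but not in $A(p)$, we have $\lambda(x)\leq|A(x)|\leq t$.

For each vertex $v$, let $B_v:=\{v\}\cup\{x:v\in A(x)\}$. If $x\in B_v\setminus\{v\}$, then the parent of $x$ is in $B_v$. So $B_v$ induces a subtree of $S$ rooted at $v$. Each node $x$ lies in $|A(x)|+1\leq t+1$ of these sets. If $vx\in E(G)$ with $v$ before $x$, then $x\in B_v\cap B_x$. It remains to bound the radius of $G_S[B_v]$.

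Fix $v$. For $x\in B_v\setminus\{v\}$, let $\pi(x)\in\{1,\dots,t\}$ be the position of $v$ in $A(x)$. Call $x$ a \emph{jump} if $\lambda(x)\leq\pi(x)$. Every child $x$ of $v$ is a jump, since $\pi(x)=|A(x)|$.

Suppose that $x\in B_v\setminus\{v\}$ has parent $p\neq v$. Each entry before $v$ in $A(x)$ is also an entry before $v$ in $A(p)$. So $\pi(x)\leq\pi(p)$. Equality holds if and only if the two lists agree in their first $\pi(x)$ entries, that is, if and only if $x$ is not a jump. Thus, along any path of $S[B_v]$ descending from $v$, the value of $\pi$ decreases at each jump after the first and is otherwise unchanged. Such a path therefore contains at most $t$ jumps.

Let $x\in B_v\setminus\{v\}$, and let $x'$ be the last jump on the path from $v$ to $x$. Each node $z$ that follows $x'$ on this path satisfies
\[
\lambda(z)>\pi(z)=\pi(x')\geq\lambda(x').
\]
So the parent $p'$ of $x'$ dominates $x$, and $p'x\in E(G_S)$. The path from $v$ to $p'$ has one jump fewer than the path from $v$ to $x$. By induction on the number of jumps, $x$ is at distance at most $t$ from $v$ in $G_S[B_v]$.
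\end{proof}

For weak models, the much simpler device of adding a dominant vertex, used in \cite[Section~6.2]{HKW25}, already suffices.

\begin{prop}\label{prop:weak}
Every graph of treewidth at most $t$ has a weak $(t+1,1)$-model in a planar graph.
\end{prop}

\begin{proof}
The branch sets in the proof of Lemma~\ref{lem:shallow} induce subtrees of $S$, and those of adjacent vertices intersect. So they form a weak $(t+1,1)$-model in $S^\circ$, which is planar.
\end{proof}

It is shown in \cite{HKW25} that every graph with a simple $k$-matching-planar drawing has a weak $(c,r)$-model in a planar graph, with $c$ and $r$ bounded in terms of $k$. Theorem~\ref{thm:drawing} and Proposition~\ref{prop:weak} show that the converse fails. Similarly, Theorem~\ref{thm:planar} and Proposition~\ref{prop:weak} show that Theorem~\ref{thm:GGJPT}(b) does not extend to weak models.

\section{Putting It All Together}\label{sec:together}

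We prove Theorem~\ref{thm:main} in the following stronger form.

\begin{thm}\label{thm:final}
For every integer $t\geq1$ and every minor-closed class $\CC$, the following are equivalent:
\begin{enumerate}[(a)]
\item the class of graphs of treewidth at most $t$ is transducible from $\CC$;
\item there are integers $c$ and $r$ such that each graph of treewidth at most $t$ is an $r$-shallow minor of $F\boxtimes K_c$ for some $F\in\CC$;
\item there is an integer $k$ such that each graph of treewidth at most $t$ has a $k$-matching routing in a member of $\CC$;
\item $\UU_t\subseteq\CC$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:transrouting}, (a) implies (c). By Lemma~\ref{lem:model}, (b) implies (c).

Assume (c), and let $S$ be a finite $t$-labelled tree. Let $S'$ be the tree given by Theorem~\ref{thm:routing} for $S$ and $k$. By Observation~\ref{obs:tw}, $G_{S'}$ has treewidth at most $t$, so it has a $k$-matching routing in some $F\in\CC$. Then $G_S$ is a minor of $F$, and so $G_S$ and its subgraphs are in $\CC$. This proves (d).

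Assume (d). Lemma~\ref{lem:shallow} gives (b) with $c=t+1$ and $r=t$. The class $\UU_t$ has bounded treewidth, and hence bounded expansion. It is closed under adding vertices of degree $1$, since a new $1$-child of a node is adjacent only to that node. By Lemma~\ref{lem:shallow} and Theorem~\ref{thm:GGJPT}(b), the graphs of treewidth at most $t$ are transducible from $\UU_t$. Since $\UU_t\subseteq\CC$, this proves (a).
\end{proof}

As explained in Section~\ref{sec:apps}, Theorems~\ref{thm:Ktn}, \ref{thm:surface} and~\ref{thm:planar} follow. Two applications remain to be proved.

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
Suppose that $\AAA_t$ is transducible from the class of $K_{t,n}$-minor-free graphs. The class $\AAA_t$ is weakly sparse and closed under disjoint unions. By Lemma~\ref{lem:transrouting}, there is an integer $k$ such that each graph in $\AAA_t$ has a $k$-matching routing in a $K_{t,n}$-minor-free graph. Apply Theorem~\ref{thm:routing} to $k$ and the conical tree $S$ of Observation~\ref{obs:Ktn}. The resulting tree $S'$ is conical, so $G_{S'}\in\AAA_t$ by Observation~\ref{obs:tw}. But every graph in which $G_{S'}$ has a $k$-matching routing contains $K_{t,n}$ as a minor, a contradiction.
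\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drawing}]
Let $g$ be the Euler genus of $\Sigma$. Apply Theorem~\ref{thm:introrouting} with $t=3$, with $H=K_{3,2g+3}$, and with $k+2$ in place of $k$. The resulting graph $G$ has treewidth at most $3$. Suppose that $G$ has a drawing in $\Sigma$ in which no edge is crossed by a matching of $k+1$ edges. By Lemma~\ref{lem:drawing}, $G$ has a $(k+2)$-matching routing in a graph $F$ that embeds in $\Sigma$. Then $K_{3,2g+3}$ is a minor of $F$, which is impossible.
\end{proof}

\section{Open Problems}\label{sec:open}

The trees $T_u$ in Lemma~\ref{lem:free} may be arbitrarily large, so the minors that we find need not be shallow. This is the reason that Theorem~\ref{thm:main} is restricted to minor-closed classes.

\begin{question}
Suppose that the graphs of treewidth at most $t$ are transducible from a class $\CC$ of bounded expansion. Is there an integer $r$ such that every graph in $\UU_t$ is an $r$-shallow minor of a graph in $\CC$?
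\end{question}

Theorem~\ref{thm:main} fixes the class to be encoded and lets the encoding class vary. One can also fix the encoding class. Every class of bounded pathwidth is transducible from planar graphs \cite{BNOS25}, while $\AAA_3$ is not.

\begin{question}
Which minor-closed classes of bounded treewidth are transducible from planar graphs?
\end{question}

Finally, the compactness argument in Theorem~\ref{thm:routing} gives no bound on the size of our examples.

\begin{question}
How many vertices does a graph of treewidth $3$ need in order to have no $k$-matching-planar drawing?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{AFPS14} E.~Ackerman, J.~Fox, J.~Pach and A.~Suk. On grids in topological graphs. \emph{Comput. Geom.}, 47(7):710--723, 2014.

\bibitem{BNOS25} S.~Braunfeld, J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez and S.~Siebertz. On first-order transductions of classes of graphs. \emph{Log. Methods Comput. Sci.}, 21(2):26:1--26:59, 2025.

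\bibitem{ER60} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{GGJPT25} J.~Gajarsk\'y, J.~G{\l}adkowski, J.~Jedelsk\'y, M.~Pilipczuk and S.~Toru\'nczyk. First-order transducibility among classes of sparse graphs. 2025, arXiv:2505.15655.

\bibitem{GPP25} J.~Gajarsk\'y, M.~Pilipczuk and F.~Pokr\'yvka. 3D-grids are not transducible from planar graphs. In \emph{Proc. LICS}, 2025. arXiv:2501.07558.

\bibitem{GB11} F.~Goldberg and A.~Berman. On the Colin de Verdi\`ere number of graphs. \emph{Linear Algebra Appl.}, 434:1656--1662, 2011.

\bibitem{GKRSS18} M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz and K.~Stavropoulos. Coloring and covering nowhere dense graphs. \emph{SIAM J. Discrete Math.}, 32(4):2467--2481, 2018.

\bibitem{HKW25} K.~Hendrey, N.~Karol and D.~R.~Wood. Structure of $k$-matching-planar graphs. 2025, arXiv:2507.22395.

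\bibitem{HOQRS17} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.}, 66:129--144, 2017.

\bibitem{HW24} R.~Hickingbotham and D.~R.~Wood. Shallow minors, graph products, and beyond-planar graphs. \emph{SIAM J. Discrete Math.}, 38(1):1057--1089, 2024.

\bibitem{HJ25} P.~Hlin\v{e}n\'y and J.~Jedelsk\'y. Transductions of graph classes admitting product structure. In \emph{Proc. LICS}, 2025.

\bibitem{HJ26} P.~Hlin\v{e}n\'y and J.~Jedelsk\'y. $k$-Planar and fan-crossing drawings and transductions of embeddable graphs. \emph{Discrete Math. Theor. Comput. Sci.}, 28(4), 2026. arXiv:2506.08585.

\bibitem{HLMR25} J.~Hodor, H.~La, P.~Micek and C.~Rambaud. Weak coloring numbers of minor-closed graph classes. In \emph{Proc. SODA}, 2025.

\bibitem{HLMR26} J.~Hodor, H.~La, P.~Micek and C.~Rambaud. Centered colorings and weak coloring numbers in minor-closed graph classes. 2026, arXiv:2603.13097.

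\bibitem{HLS99} H.~van der Holst, L.~Lov\'asz and A.~Schrijver. The Colin de Verdi\`ere graph parameter. In \emph{Graph Theory and Combinatorial Biology}, Bolyai Soc. Math. Stud.~7, pp.~29--85, 1999.

\bibitem{JM22} G.~Joret and P.~Micek. Improved bounds for weak coloring numbers. \emph{Electron. J. Combin.}, 29(1):P1.60, 2022.

\bibitem{MSSU24} L.~Merker, L.~Scherzer, S.~Schneider and T.~Ueckerdt. Intersection graphs with and without product structure. In \emph{Proc. Graph Drawing}, 2024.

\bibitem{NO12} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity}. Springer, 2012.

\bibitem{Pil25} M.~Pilipczuk. Graph classes through the lens of logic. 2025, arXiv:2501.04166.

\end{thebibliography}
\end{document}
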